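\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\title{\boldmath Dirac texture and mixing sum rules in the dynamical Type-I Seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A strongly coupled $SU(2)_H$ with triplet right-handed neutrinos gives large lepton mixing if the hierarchical Dirac mass matrix has particular substructures, which have so far been assumed. We derive them in a renormalizable model that needs no vacuum alignment. The light neutrino mass matrix is the sum of an $SU(2)$-invariant term and a term of rank one. At leading order in the Yukawa couplings, this form holds to all orders in the strong coupling, provided the strong sector is gapped and preserves its continuous global symmetries. It implies normal ordering and $|U_{e2}|=|U_{\tau2}|$. Up to a correction of the order of the Dirac mass ratios, it also implies $\tan^2\theta_{13}=\cos^2\theta_{12}\,\Delta m^2_{21}/\Delta m^2_{32}$. This gives $\theta_{13}=8.3^\circ$, with a correction of the size needed to reach the measured $8.6^\circ$. A benchmark reproduces the five measured masses splittings and angles and has $\delta=234^\circ$.}

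\begin{document}
\maketitle

\section{Motivation}

The type-I seesaw mechanism \cite{seesaw} explains why neutrinos are light. It does not explain the scale of the right-handed (RH) neutrino masses. Nor does it explain why the light neutrinos mix strongly and have comparable masses, when all the charged fermions are hierarchical.

Chung proposed a common origin for these features \cite{Chung}. The RH neutrinos form a triplet of a horizontal gauge group $SU(2)_H$ and condense when its coupling grows, which gives them an anti-diagonal mass matrix. This realizes the seesaw enhancement of lepton mixing \cite{Smirnov} in the case of three degenerate RH neutrinos \cite{AFS}. At leading order the light neutrinos have the two-zero texture $A_1$, $m_{ee}=m_{e\mu}=0$ \cite{FGM}. That texture is one of only two with two zeros that survive current oscillation and cosmological data \cite{Kitagawa}.

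The Dirac mass matrix, however, is an input in \cite{Chung}. Its six real entries are chosen to fit the data, CP is conserved, and the solar angle relies on an unspecified charged lepton rotation. Deriving this matrix is left there as an open problem. It is a serious one, since degenerate RH neutrinos with hierarchical Dirac masses are still commonly set aside as fine-tuned \cite{DiBari}.

We address two questions. First, \textit{what aligns the Dirac mass matrix with the condensate?} We find that no alignment mechanism is needed if $SU(2)_H$ is broken by a doublet. The Dirac matrix is then a symmetrized product of two $2\times2$ matrices, and a softly broken symmetry gives it the texture postulated in \cite{Chung}.

Second, \textit{does the mechanism predict more than the texture $A_1$?} That texture has five physical parameters and gives one relation among the six oscillation parameters, which is used up in fixing the CP phase. Our mass matrix has four parameters at the same order and gives two relations,
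\begin{align}
|U_{e2}|=|U_{\tau2}|~,\qquad
\tan^2\theta_{13}=\cos^2\theta_{12}\,\frac{\Delta m^2_{21}}{\Delta m^2_{32}}~.
\label{rules}
\end{align}
The first holds for any Dirac hierarchy. The second involves only quantities known at the percent level, and we compute its correction. Neither depends on the values of the nonperturbative matrix elements.

Several ingredients come from earlier work. Complex orthogonal factors in the Dirac matrix drop out of the seesaw formula \cite{CI}, and seesaw cancellations are tied to a conserved lepton number \cite{KS}. Null vacuum expectation values (VEVs) of $SO(3)$ triplets were obtained from superpotentials in \cite{BHKR}. An $SO(3)$-invariant neutrino mass was combined with rank-one seesaw terms in \cite{AK}. We use messengers of the Froggatt--Nielsen type \cite{FN} and the custodial symmetry of a doublet \cite{custodial,AF}; see \cite{GV} for recent work on hierarchies from $SU(2)$ spurions. Equalities between the moduli $|U_{\alpha i}|$ have been studied as ans\"atze \cite{XZ}. The closest precedent we know for the second relation is $\sin^2\theta_{13}\simeq 2\Delta m^2_{\rm sol}/3\Delta m^2_{\rm atm}$ \cite{HS}. It coincides with ours at $|U_{e2}|^2=1/3$, a value which that ansatz requires and the data now exclude. To our knowledge, the model below and the pair of relations \eqref{rules} are new.

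Section~\ref{sec:frame} identifies what has to be explained. Section~\ref{sec:first} treats a simple case that cancels the Dirac hierarchy but gives no oscillations. Section~\ref{sec:model} contains the realistic model, the sum rules and a benchmark. We give its UV completion in section~\ref{sec:UV}, discuss tests in section~\ref{sec:test}, and conclude in section~\ref{sec:end}.

\section{The framework}\label{sec:frame}

\subsection{Type-I seesaw mechanism with a triplet of right-handed neutrinos}

We write the mass terms as $\overline{\nu_L}\,m_D\,\nu_R+\frac12\overline{\nu_R^c}\,M_R\,\nu_R+\text{h.c.}$ The singlet condensate of \cite{Chung} gives
\begin{align}
M_R=MJ~,\qquad
J=J^{-1}=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
m_\nu=-\frac1M\,m_D\,J\,m_D^T~.
\label{seesaw}
\end{align}
A triplet can be written as a symmetric $2\times2$ matrix $Z$, transforming as $Z\to gZg^T$, or as the vector $z=(Z_{11},\sqrt2Z_{12},Z_{22})^T$. The two forms are related by
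\begin{align}
z^Tz'=\tr ZZ'~,\qquad z^TJz=2\det Z~.
\label{dictionary}
\end{align}
For two $2\times2$ matrices $A$ and $B$, we denote by $A\vee B$ the $3\times3$ matrix of the map
\begin{align}
Z\;\mapsto\;\tfrac12\left(AZB^T+BZA^T\right).
\label{vee}
\end{align}
Its transpose is $A^T\vee B^T$.

\subsection{The alignment required of the Dirac mass matrix}

A unitary change of basis turns $J$ into the unit matrix. The physics therefore lies in the orientation of $m_D$ relative to $J$. Write $m_D=U_LDU_R^\dagger$ with $D=\text{diag}(d_1,d_2,d_3)$ in increasing order, and define $W=U_R^\dagger JU_R^*$. Then $U_L^\dagger m_\nu U_L^*=-DWD/M$. No entry of this matrix exceeds the largest light mass, so
\begin{align}
|W_{ij}|\le\frac{M\,m_{\rm max}}{d_id_j}~.
\end{align}
The benchmark of \cite{Chung} has $M=5\times10^9$ GeV, $d_2=0.4$ GeV and $d_3=100$ GeV. It therefore needs $|W_{33}|<3\times10^{-5}$ and $|W_{23}|<7\times10^{-3}$, whereas a generic $U_R$ gives numbers of order one. In particular, \textit{the RH neutrino with the largest Yukawa coupling must point along a null direction, $z^TJz=0$, to a few parts in $10^5$.}

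\subsection{Low-energy neutrino data}

In the charged lepton mass basis, $m_\nu=U\,\text{diag}(m_1,m_2,m_3)\,U^T$. We use the standard parameterization of $U$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The NuFIT~7.0 results for normal ordering, in the variant ``with ATM-IC23'', are \cite{NuFIT}
\begin{gather}
s_{12}^2=0.3039^{+0.0054}_{-0.0055}~,\quad
s_{23}^2=0.480^{+0.076}_{-0.015}~,\quad
s_{13}^2=0.02240^{+0.00052}_{-0.00057}~,\quad
\delta=\left(207^{+24}_{-38}\right)^\circ,\nonumber\\
\Delta m^2_{21}=74.51^{+0.71}_{-0.69}\text{ meV}^2,\qquad
\Delta m^2_{31}=2514\pm15\text{ meV}^2 .
\label{data}
\end{gather}

\section{First attempt: a doublet flavon with one Yukawa matrix}\label{sec:first}

\subsection{Null directions from a doublet}

By eq.~\eqref{dictionary}, a nonzero triplet is null exactly when $Z$ has rank one, that is, when it is the square of a doublet. We therefore replace the triplet flavons of \cite{Chung} by a single $SU(2)_H$ doublet $\phi$. The triplet $\phi\phi^T$ is null for every value of $\phi$.

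Define $\tilde\phi=i\sigma_2\phi^*$ and the matrix $\Phi=(\tilde\phi,\phi)$. Any VEV is gauge equivalent to $\Phi=f\,\mathbf 1$, so there is no direction to select. Moreover, the gauge interactions and the potential of one doublet are automatically invariant under a custodial group $SU(2)_C$, acting as $\Phi\to\Phi h^\dagger$. The VEV preserves this group when it is combined with a gauge rotation, and $\nu_R$ is a triplet of the combination. Thus $M_R\propto J$ remains protected after $SU(2)_H$ is broken.

\subsection{Hierarchical Dirac masses and degenerate light neutrinos}

Let the three lepton doublets $\ell_L$ form a triplet of a global group $SU(2)_\ell$. A complex $2\times2$ coupling matrix $A$ turns $\Phi^\dagger$ into a bidoublet $A\Phi^\dagger$ of $SU(2)_\ell\times SU(2)_H$. Two such insertions connect $\ell_L$ to $\nu_R$ and give $m_D=m_0\,A\vee A$.

If $A$ has singular values $1$ and $\epsilon$, the Dirac masses are $m_0(\epsilon^2,\epsilon,1)$, which resembles the up-type quark spectrum. On the other hand, $\det(A^TZA)=(\det A)^2\det Z$, so eqs.~\eqref{seesaw} and \eqref{dictionary} give
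\begin{align}
m_\nu=-\frac{m_0^2}{M}\,(\det A)^2\,J~.
\end{align}
The hierarchy cancels for every $A$. In fact it cancels too well, because the three light masses are equal. To split them, we let the two insertions have different coupling matrices.

\section{A realistic model with two Yukawa matrices}\label{sec:model}

\subsection{Flavor structure of the Dirac mass matrix}

We add two Dirac messengers, both singlets of the Standard Model: $N\sim(\mathbf3,\mathbf1)$ and $\Psi\sim(\mathbf2,\mathbf2)$ under $SU(2)_\ell\times SU(2)_H$. Writing all fields as $2\times2$ matrices, with the bar including Hermitian conjugation,
\begin{align}
-\mathcal L=\tr\Big[&\,y\,\overline{\ell_L}\tilde HN_R
+\lambda_1\overline{N_L}\,\Psi_R\,(A\Phi^\dagger)^T
+\lambda_2\overline{\Psi_L}\,(B\Phi^\dagger)\,\nu_R\nonumber\\
&+M_N\overline{N_L}N_R+M_\Psi\overline{\Psi_L}\Psi_R\Big]+\text{h.c.}
\label{L}
\end{align}
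Bare Majorana masses are forbidden by a $Z_4$ that multiplies every fermion field by $i$. An $SU(2)_H$ instanton has four $\nu_R$ zero modes and respects this symmetry. The condensate breaks it to $Z_2$.

We normalize the coupling matrices as
\begin{align}
A=\begin{pmatrix}a_1&a_2\\a_3&1\end{pmatrix},\qquad
B=\begin{pmatrix}b_1&b_2\\b_3&1\end{pmatrix},\qquad a_i,\,b_i=O(\epsilon)~.
\label{AB}
\end{align}
Section~\ref{sec:UV} derives eqs.~\eqref{L} and \eqref{AB}, together with a diagonal charged lepton mass matrix. There $\epsilon$ measures the soft breaking of a symmetry, and the $a_i$ and $b_i$ are unrelated complex numbers.

At zero momentum, $N_L$ and $\Psi_L$ act as Lagrange multipliers that fix $N_R$ and $\Psi_R$ in terms of $\nu_R$. Setting $\Phi=f\,\mathbf1$ gives $m_D=m_0\,A\vee B$, where $m_0=yv\lambda_1\lambda_2f^2/(M_NM_\Psi)$ and $v=174$ GeV. The induced kinetic terms of $\nu_R$ do not affect $m_\nu$. Explicitly,
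\begin{align}
\frac{m_D}{m_0}=
\begin{pmatrix}
a_1b_1&\frac{a_1b_2+a_2b_1}{\sqrt2}&a_2b_2\\[4pt]
\frac{a_1b_3+a_3b_1}{\sqrt2}&\frac{a_1+b_1+a_2b_3+a_3b_2}{2}&\frac{a_2+b_2}{\sqrt2}\\[4pt]
a_3b_3&\frac{a_3+b_3}{\sqrt2}&1
\end{pmatrix}
\sim
\begin{pmatrix}\epsilon^2&\epsilon^2&\epsilon^2\\ \epsilon^2&\epsilon&\epsilon\\ \epsilon^2&\epsilon&1\end{pmatrix}.
\label{mD}
\end{align}
\textit{This is the texture assumed in \cite{Chung}}, including the substructures $m_{22}\sim m_{23}$, $m_{11}\sim m_{12}\sim m_{13}$ and $m_{11}m_{33}\sim m_{22}^2$. The mixing angles are small, and at leading order the Dirac masses are $m_0\left(|a_1b_1|,\,|a_1+b_1|/2,\,1\right)$.

\subsection{Seesaw enhancement to all orders in the strong coupling}\label{sec:allorders}

We first take $M_R=MJ$, as in \cite{Chung}. Decompose
\begin{align}
A\,i\sigma_2B^T=S+s\,i\sigma_2~,\qquad S=S^T,
\label{Ss}
\end{align}
and define $q=(S_{11},\sqrt2S_{12},S_{22})^T/\sqrt2$. Under $SU(2)_\ell$, $s$ is a singlet and $q$ is a triplet. We have $s=(a_1+b_1-a_2b_3-a_3b_2)/2$ and
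\begin{align}
q_e=\frac{a_1b_2-a_2b_1}{\sqrt2}~,\qquad
q_\mu=\frac{a_1-b_1+a_3b_2-a_2b_3}{2}~,\qquad
q_\tau=\frac{a_3-b_3}{\sqrt2}~.
\label{q}
\end{align}

For any triplet $z$, the triplet $(A\vee B)^Tz$ is the symmetric part of $K=A^TZB$. The determinant of this symmetric part is $\det K-\frac14(K_{12}-K_{21})^2$. Here $\det K=\det A\det B\det Z$, and $K_{12}-K_{21}=\tr ZS=\sqrt2\,q^Tz$. Eq.~\eqref{dictionary} then gives
\begin{align}
z^T(A\vee B)\,J\,(A\vee B)^Tz=\det A\det B\;z^TJz-(q^Tz)^2 .
\end{align}
Since $z$ is arbitrary, we obtain, with no expansion in $\epsilon$,
\begin{align}
m_\nu=\frac{m_0^2}{M}\left(qq^T-\det A\det B\;J\right).
\label{tree}
\end{align}

This calculation treats the strongly coupled fields as a free massive fermion and a classical VEV. The form of the result does not rely on that approximation. At $\lambda_1=\lambda_2=0$, the strong sector has the global symmetry $SU(2)_C\times SU(2)_\ell\times U(1)_\Psi$. Our dynamical assumption is that \textit{the strong sector has a mass gap and breaks $Z_4$, but leaves this continuous symmetry unbroken.}

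Expand the coefficient of the Weinberg operator in the Yukawa couplings. Its two lepton legs require two $y$ vertices. Conservation of $N$ number then requires two $\lambda_1$ vertices, and conservation of $\Psi$ number requires two $\lambda_2$ vertices. The leading term is thus a correlator of the strong sector contracted with $A,A,B,B$, and it contains no complex conjugates of these matrices. By our assumption, this polynomial is invariant under $(A,B)\to(Ah^\dagger,Bh^\dagger)$ and covariant under $SU(2)_\ell$.

The first fundamental theorem of invariant theory states that any $SU(2)$-invariant polynomial in a set of doublets is a polynomial in their pairwise determinants \cite{Weyl}. The four rows of $A$ and $B$ have six such determinants: $\det A$, $\det B$ and the four entries of eq.~\eqref{Ss}. The products of the required degree are
\begin{align}
\det A\det B~,\qquad s^2~,\qquad s\,q~,\qquad q\otimes q~.
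\end{align}
The symmetric matrix $m_\nu$ transforms as $\mathbf1+\mathbf5$ under $SU(2)_\ell$, so the triplet $sq$ cannot appear. The only $\mathbf 5$ is in $q\otimes q$. The singlet in $q\otimes q$ is not independent, since the determinant of eq.~\eqref{Ss} gives $q^TJq=\det A\det B-s^2$. Hence
\begin{align}
m_\nu=C_1\,qq^T+\left(C_2\det A\det B+C_3\,s^2\right)J~,
\label{general}
\end{align}
where the $C_i$ are independent of $A$ and $B$. \textit{To all orders in the horizontal gauge coupling, the strong dynamics enters only through three constants.} Eq.~\eqref{tree} is the case $C_1=-C_2=m_0^2/M$, $C_3=0$.

The assumption has independent support when $\phi$ and $\Psi$ are heavy. The remaining theory, $SU(2)$ with one adjoint Weyl fermion, is $\mathcal N=1$ supersymmetric Yang--Mills theory. Its condensate is known to be nonzero \cite{gaugino}, and the continuous symmetry acts only on heavy fields. For light $\phi$, which is the type-I seesaw regime, we assume that the condensate persists, as \cite{Chung} does in the presence of its flavons.

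\subsection{Analytical study and two sum rules}\label{sec:rules}

After a common rephasing of the leptons, eq.~\eqref{general} reads
\begin{align}
m_\nu=pp^T-\kappa J=
\begin{pmatrix}
p_e^2&p_ep_\mu&p_ep_\tau-\kappa\\
p_ep_\mu&p_\mu^2+\kappa&p_\mu p_\tau\\
p_ep_\tau-\kappa&p_\mu p_\tau&p_\tau^2
\end{pmatrix},\qquad \kappa>0~,\quad p\propto q~.
\label{mnu}
\end{align}
The quantities $\kappa$, $p_\mu^2$ and $p_\tau^2$ are all of order $\epsilon^2$, so large mixing and a weak hierarchy are generic. By eq.~\eqref{q}, the remaining parameter is small:
\begin{align}
\eta\equiv-\frac{p_ep_\tau}{|p_\tau|^2}=O(\epsilon)~.
\end{align}
At $\eta=0$ we obtain a special case of the texture $A_1$. It has four physical parameters, $\kappa$, $|p_\tau|$, $|p_\mu|$ and $\arg p_\mu$.

The matrix \eqref{mnu} can be solved for any $\eta$. Define $\tilde p=Jp^*$, $n=p^\dagger p$ and $t=p^TJp$, so that $|t|\le n$. Then
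\begin{align}
\mathcal H\equiv m_\nu m_\nu^\dagger-\kappa^2
=n\,pp^\dagger-\kappa\left(p\tilde p^\dagger+\tilde pp^\dagger\right).
\label{H}
\end{align}
If $p$ and $\tilde p$ were linearly dependent, two masses would be equal, so the data require $|t|<n$. The matrix $\mathcal H$ annihilates the vector orthogonal to $p$ and $\tilde p$. On their span it has trace $n^2-2\kappa\,\text{Re}\,t$ and determinant $-\kappa^2(n^2-|t|^2)<0$. Therefore \textit{$\kappa$ is the middle one of the three masses.} Its eigenvector is the complex conjugate of
\begin{align}
\frac{p\times\tilde p}{\sqrt{n^2-|t|^2}}
=\frac{\left(w,\;|p_\tau|^2-|p_e|^2,\;-w^*\right)^T}{\sqrt{n^2-|t|^2}}~,\qquad
w=p_\mu p_e^*+p_\tau p_\mu^*~.
\label{vector}
\end{align}
The $e$ and $\tau$ components have equal moduli, so neither squared modulus can exceed $1/2$. In the inverted ordering the middle state is $\nu_1$, which has $|U_{e1}|^2=0.68$. The ordering must therefore be normal, with $m_2=\kappa$ and
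\begin{align}
\Delta m^2_{32}-\Delta m^2_{21}=n^2-2\kappa\,\text{Re}\,t~,\qquad
\Delta m^2_{21}\Delta m^2_{32}=\kappa^2\left(n^2-|t|^2\right).
\label{splittings}
\end{align}

This also proves the first sum rule: \textit{$|U_{e2}|=|U_{\tau2}|$ for arbitrary $A$ and $B$.} In terms of the angles,
\begin{align}
\cos\delta=\frac{s_{12}^2c_{13}^2-c_{12}^2s_{23}^2-s_{12}^2s_{13}^2c_{23}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}~.
\label{rule1}
\end{align}
The central values in eq.~\eqref{data} give $\cos\delta=-0.59$, so $\delta=234^\circ$ or $126^\circ$.

The second sum rule comes from the diagonal entries, $\mathcal H_{\alpha\alpha}=|U_{\alpha3}|^2\Delta m^2_{32}-|U_{\alpha1}|^2\Delta m^2_{21}$. Evaluating $\mathcal H_{ee}$ and $\mathcal H_{\tau\tau}-\mathcal H_{ee}$ with eq.~\eqref{H}, and using the first sum rule, we find
\begin{align}
s_{13}^2\Delta m^2_{32}-c_{12}^2c_{13}^2\Delta m^2_{21}
&=|p_\tau|^2\left(2\kappa\,\text{Re}\,\eta+n|\eta|^2\right),
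\label{Hee}\\
\left(|U_{\tau3}|^2-|U_{e3}|^2\right)\Delta m^2_{31}
&=n\,|p_\tau|^2\left(1-|\eta|^2\right).
\label{Htt}
\end{align}
At $\eta=0$, eq.~\eqref{Hee} becomes
\begin{align}
\tan^2\theta_{13}=\cos^2\theta_{12}\,\frac{\Delta m^2_{21}}{\Delta m^2_{32}}~.
\label{rule2}
\end{align}
Thus \textit{the reactor angle is small because the solar splitting is small.} To obtain the correction, combine eqs.~\eqref{vector} and \eqref{splittings} into
\begin{align}
\kappa\,|p_\tau|^2\left(1-|\eta|^2\right)=|U_{\mu2}|\sqrt{\Delta m^2_{21}\Delta m^2_{32}}~,\qquad
|U_{\mu2}|^2=1-2s_{12}^2c_{13}^2~.
\label{kY}
\end{align}
The right-hand side of eq.~\eqref{Hee} is then $(543\text{ meV}^2)\,\text{Re}\,\eta+O(\eta^2)$. The derivative of its left-hand side with respect to $\theta_{13}$ is $711\text{ meV}^2$. Hence
\begin{align}
\theta_{13}=8.30^\circ\pm0.06^\circ+0.22^\circ\left(\frac{\text{Re}\,\eta}{0.005}\right),
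\label{theta13}
\end{align}
where we have treated the errors in eq.~\eqref{data} as uncorrelated.

The measured angle is $(8.61^{+0.10}_{-0.11})^\circ$. The leading term is within $4\%$ of it, but taken alone it is $2.5\sigma$ low. The data select $\text{Re}\,\eta=0.007\pm0.003$. This is the size expected for an up-type hierarchy, $\epsilon\sim m_c/m_t\simeq0.004$.

The absolute mass scale is also fixed. Eq.~\eqref{vector} gives $|p_\mu/p_\tau|^2=|U_{e2}/U_{\mu2}|^2\,[1+O(\eta)]$. Using this to eliminate $n$ and $|p_\tau|$ from eqs.~\eqref{Htt} and \eqref{kY}, we get
\begin{align}
m_2^2=\frac{1-|U_{e2}|^2}{|U_{\tau3}|^2-|U_{e3}|^2}\,
\frac{\Delta m^2_{21}\Delta m^2_{32}}{\Delta m^2_{31}}\,\big[1+O(\eta)\big]\simeq(10.2\text{ meV})^2 .
\label{m2}
\end{align}
Finally, $\sin\delta$ has the sign of $\text{Im}(\mathcal H_{e\mu}\mathcal H_{\mu\tau}\mathcal H_{\tau e})$, which at $\eta=0$ equals $-\kappa^3|p_\tau|^4\,\text{Im}\,p_\mu^2$.

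\subsection{A benchmark model}

The numbers below follow by substitution in the closed formulas above. We use eq.~\eqref{tree} with the scales of \cite{Chung}, $m_0=100$ GeV and $M=5\times10^9$ GeV. In units of $10^{-3}$, we choose
\begin{gather}
a_1=6.29+2.56\,i~,\qquad b_1=0.697-0.281\,i~,\nonumber\\
a_2=b_2=-5.2+2.7\,i~,\qquad a_3=5.15~,\qquad b_3=0~.
\end{gather}
The choices $a_2=b_2$ and $b_3=0$ only simplify the arithmetic. The Dirac masses are $0.51$ MeV, $0.37$ GeV and $100$ GeV, and the Dirac mixing angles are below $0.01$. The light neutrino mass matrix has
\begin{align}
\kappa=10.24\text{ meV},\qquad p=\left(-0.0368,\;3.936+2.019\,i,\;5.150\right)^T\text{ meV}^{1/2},
\end{align}
so that $n=46.09$ meV and $t=-(11.79+15.89\,i)$ meV. Eqs.~\eqref{vector}--\eqref{Htt} then give
\begin{gather}
\Delta m^2_{21}=74.4\text{ meV}^2,\qquad \Delta m^2_{31}=2515\text{ meV}^2,\qquad
m_{1,2,3}=5.5,\;10.2,\;50.4\text{ meV},\nonumber\\
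s_{12}^2=0.3038~,\qquad s_{23}^2=0.480~,\qquad s_{13}^2=0.0224~,\qquad\delta=234^\circ .
\end{gather}
The two splittings and three angles lie within $0.2\sigma$ of eq.~\eqref{data}, with no charged lepton rotation. The phase, whose cosine was not adjusted, lies $1.1\sigma$ from its best fit.

The benchmark has one mild accident, $|b_1/a_1|\simeq1/9$. It lowers $m_2/m_3$ to its required value, and so accounts for both $\Delta m^2_{21}/\Delta m^2_{32}$ and $\theta_{13}$.

\section{A UV complete model}\label{sec:UV}

We now derive the couplings \eqref{L} and the pattern \eqref{AB}. We add a scalar $SU(2)_\ell$ doublet $\chi$, two heavy scalar bidoublets $\Sigma_{1,2}$, and two global charges $(Q_1,Q_2)$:
\begin{center}
\begin{tabular}{c|cccccc|ccc}
 &$\nu_R$&$\Psi$&$N,\ell_L$&$e_R$&$\mu_R$&$\tau_R$&$\phi$&$\chi$&$\Sigma_{1,2}$\\\hline
$SU(2)_\ell$&$\mathbf1$&$\mathbf2$&$\mathbf3$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$\mathbf2$&$\mathbf2$\\
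$SU(2)_H$&$\mathbf3$&$\mathbf2$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$\mathbf1$&$\mathbf2$&$\mathbf1$&$\mathbf2$\\
$Q_1$&0&1&2&4&2&0&0&1&1\\
$Q_2$&0&1&2&2&2&2&$-1$&0&1
\end{tabular}
\end{center}
The neutral fermions have the couplings \eqref{L}, with $\lambda_1A\Phi^\dagger$ replaced by $\sum_kg_k\Sigma_k$ and $\lambda_2B\Phi^\dagger$ by $\sum_kh_k\Sigma_k$. The table and $Z_4$ allow only one other type of Yukawa coupling among them, which joins $\Psi_L$ to $N_R$. We forbid it by a sign flip of $N_R$, $\ell_L$ and all charged singlets, which $M_N$ breaks softly.

The field $\chi$ has the potential $\lambda_\chi(\chi^\dagger\chi-u^2)^2$. All its minima are equivalent to $\chi=(0,u)^T$, for which $X\equiv(\tilde\chi,\chi)=u\,\mathbf1$. The bidoublets have positive squared masses and trilinear couplings,
\begin{align}
V\supset\sum_k\Big\{m_{\Sigma_k}^2\tr\Sigma_k^\dagger\Sigma_k-\big[\tr\big(\Sigma_k^\dagger X\mu_k\Phi^\dagger\big)+\text{h.c.}\big]\Big\}~,
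\end{align}
where the $\mu_k$ are complex $2\times2$ matrices. Only the entry $(\mu_k)_{22}$, which multiplies $\chi\phi^\dagger$, conserves $Q_1$ and $Q_2$. We let the scalar potential break these charges softly by a relative amount $\epsilon$, which is technically natural. The other entries are then arbitrary numbers of order $\epsilon\,(\mu_k)_{22}$.

Integrating out the bidoublets gives $\Sigma_k=u\,\mu_k\Phi^\dagger/m_{\Sigma_k}^2$, so
\begin{align}
\lambda_1A=u\sum_k\frac{g_k\,\mu_k}{m_{\Sigma_k}^2}~,\qquad
\lambda_2B=u\sum_k\frac{h_k\,\mu_k}{m_{\Sigma_k}^2}~.
\end{align}
These matrices have the form \eqref{AB}. Quartic couplings and soft bilinears change the values of their entries but not this form, which is fixed by the charges.

The charged leptons get their masses from
\begin{align}
\frac{1}{\Lambda_E^2}\tr\Big\{\overline{\ell_L}H\left[y_e\,\tilde\chi\tilde\chi^Te_R
+y_\mu\left(\tilde\chi\chi^T+\chi\tilde\chi^T\right)\mu_R+y_\tau\,\chi\chi^T\tau_R\right]\Big\}~.
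\end{align}
These operators are generated by vector-like charged singlets: an $SU(2)_\ell$ triplet with charges $(2,2)$ and two doublets with charges $(1,2)$ and $(3,2)$. The mass matrix is diagonal, because $\langle\chi\rangle$ preserves $T_3^\ell+Q_1/2$. Off-diagonal terms need both a loop and a factor of $\epsilon$. The charges pair the $\tau$ with the heaviest Dirac neutrino, as the analogy with quarks suggests.

The same charges protect the light neutrino texture. The entries $11$, $12$ and $21$ of $\mu_k$ act as spurions of charge $(2,2)$, $(2,0)$ and $(0,2)$, and the soft bilinears have charge $(2,2)$. The Weinberg operators for $m_{ee}$ and $m_{e\mu}$ require total spurion charges $(8,4)$ and $(6,4)$, and every entry requires $Q_2=4$. As long as $Q_2$ is not broken spontaneously,
\begin{align}
m_{ee}=O(\epsilon^4)~,\qquad m_{e\mu}=O(\epsilon^3)~,\qquad\text{all other entries}=O(\epsilon^2)
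\end{align}
to all orders in all couplings. \textit{No correction can undo the cancellation of the Dirac hierarchy.}

The sum rules do receive corrections, though none is enhanced by $1/\epsilon$. Power counting gives three kinds. Loops of the weak Yukawa couplings give the first. The heavy bidoublets give the second, of relative order $\max(M_\Psi^2,f^2)/m_\Sigma^2$, which we take to be small. The third is the feedback of the messengers on the dynamical mass, of relative order $\lambda_i^2f^2/M_{N,\Psi}^2\sim m_0/(yv)$.

The last correction is not parametrically small for $m_0=100$ GeV. At that value we rely on $M_R=MJ$, as \cite{Chung} does. However, eq.~\eqref{tree} depends only on $m_0^2/M$. The same light neutrino benchmark follows from $m_0=1$ GeV and $M=5\times10^5$ GeV, where this correction is estimated to be below one percent for $y\sim1$.

The horizontal gauge coupling is asymptotically free throughout. With all fields included, its one-loop coefficient is
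\begin{align}
b_H=\frac{22}{3}-\frac43-\frac43-\frac56=\frac{23}{6}~,
\end{align}
where the subtractions come from $\nu_R$, $\Psi$ and the five scalar doublets. This is close to the value $b_H=4$ found in \cite{Chung} before any messengers are added.

\section{Testing the model: from oscillation data to cosmology}\label{sec:test}

The sharpest test is eq.~\eqref{rule1}, which has no $O(\epsilon)$ correction. At the central values of $\theta_{12}$ and $\theta_{13}$ it gives
\begin{center}
\begin{tabular}{c|cccc}
$s_{23}^2$&0.45&0.48&0.50&0.52\\\hline
$\delta$ or $360^\circ-\delta$&$253^\circ$&$234^\circ$&$218^\circ$&$188^\circ$
\end{tabular}
\end{center}
The present error on $\theta_{12}$ shifts $\cos\delta$ by about $\pm0.12$. Requiring $\cos\delta\ge-1$ gives
\begin{align}
\theta_{23}\le46.2^\circ\pm0.7^\circ .
\end{align}
The octant is not yet settled. The best fit of \cite{NuFIT} is $43.9^\circ$, while that of \cite{Valencia} is $(47.6^{+1.0}_{-1.4})^\circ$. A precise measurement of $\theta_{23}$ near $49^\circ$ would exclude eq.~\eqref{mnu}, as would the inverted ordering.

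Eq.~\eqref{rule2} accounts for an angle that is already measured. Better reactor data will determine $\text{Re}\,\eta$ through eq.~\eqref{theta13}. Within the model, they thereby probe the Dirac hierarchy $\epsilon$, which otherwise cancels from the oscillation parameters.

For $\theta_{23}$ between $41.6^\circ$ and $46.2^\circ$, eq.~\eqref{m2} gives $\sum m_i\simeq65$--$68$ meV, as for the general texture $A_1$ \cite{Kitagawa}. This satisfies the limit of $113$ meV adopted in \cite{Kitagawa} for normal ordering. It is slightly above the $\Lambda$CDM limit of $64$ meV obtained without the oscillation prior \cite{DESI}. The benchmark has $m_{\beta\beta}=|p_e|^2\sim10^{-3}$ meV, so light neutrino exchange gives no observable neutrinoless double beta decay.

There is no majoron, since the $SU(2)_H$ anomaly reduces RH neutrino number to $Z_4$. The three Goldstone bosons in $\chi$ decouple for large $u$. The breaking of $Z_4$ produces domain walls, which must be inflated away or removed by a small bare mass for $\nu_R$. Such a mass is proportional to $J$ and leaves eq.~\eqref{general} unchanged.

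\section{Conclusions and outlook}\label{sec:end}

The dynamical seesaw model of \cite{Chung} needs its largest Yukawa coupling to lie along a null direction of the condensate. The square of an $SU(2)_H$ doublet always does. From this observation we have built a renormalizable model in which the previously assumed Dirac texture follows from a softly broken symmetry.

The light neutrino mass matrix has the form $pp^T-\kappa J$. At leading order in the Yukawa couplings, custodial symmetry enforces this form however strong the horizontal interaction is. It requires normal ordering, fixes $\cos\delta$ and the absolute masses, and relates the reactor angle to the solar angle and the two mass splittings. The texture $A_1$ alone does not give the last relation.

The condensate in the presence of a light doublet remains an assumption, which could be examined on the lattice. The lightness of that doublet, the value of $\epsilon$ and the charged lepton masses are inputs. We have not treated the quark sector or leptogenesis.

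\end{document}
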